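# Lyapunov exponent and superstability of the fully quantum XXZ diamond chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov exponent of the diamond chain has been studied for Ising nodal spins, where the recursion relation is a finite-dimensional rational mapping. Here the nodal spins are quantum. For arbitrary spin sizes, exchange parameters and magnetic field, and for any nonzero transverse coupling, we prove that the maximal Lyapunov exponent obeys $\lambda=-\kappa/T+O(1)$ as $T\to0$. The rate $\kappa\ge0$ is given by a variational formula in the ground-state energies of finite clusters. Superstability occurs exactly when $\kappa>0$, that is, inside the monomer-dimer phase, and never at positive temperature. The Ising-Heisenberg chain is a singular limit: an arbitrarily weak transverse coupling removes the superstability of its other two phases. The plateau of the Lyapunov exponent survives a weak transverse coupling, but it no longer coincides with the magnetization plateau.

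## I. Introduction

Frustrated spin chains are among the few many-body systems in which competing interactions, quantum fluctuations and a magnetic field can be treated together without approximation. They also describe real magnets, whose magnetization curves often contain plateaus.

The diamond chain is a standard example. Its distorted version models azurite, whose one-third plateau was measured by Kikuchi and co-workers [1]. For the symmetric Heisenberg chain, Takano, Kubo and Sakamoto [2] found ferrimagnetic, tetramer-dimer and monomer-dimer ground states. Niggemann, Uimin and Zittartz [3] cut the chain at its singlets into finite clusters and derived a recursion relation for the partition function, which they solved after a truncation. Strečka and co-workers [4] obtained the phase diagram in a field and an effective lattice-gas description. With Ising nodal spins, the model is solved by a classical transfer matrix [5], which also gives its correlation length [6].

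The recursion relation method regards the addition of one cell as a step of a dynamical system. Its Lyapunov exponent measures how quickly the boundary condition is forgotten. Plateaus of this exponent were observed on a kagome chain [7]. For the spin-½ Ising-Heisenberg diamond chain with $J=1.5$ and $J_1=1$, Ananikian and Hovhannisyan [8] found a Lyapunov plateau that coincides with the magnetization plateau. They also found a superstable point, $\lambda\to-\infty$, at $h=0$ and $T\to0$ for $\Delta>1/3$. Later work treated spin-1 diamond chains [9] and double-tetrahedral chains [10]. All these studies rely on classical spins that separate the quantum clusters. Without them the recursion has infinite memory. Correlations still decay exponentially [11], but we know of no determination of the exponent in that case.

In this paper the nodal spins are coupled to the dimers by an additional transverse exchange $J_\perp$. The resulting family contains both the model of Ref. [8] and the Heisenberg diamond chain. Our main result is that, for every $J_\perp\neq0$ and all other parameters,

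$$\lambda=-\frac{\kappa}{T}+O(1)\quad(T\to0),\qquad \kappa=\max\Big\{0,\ \inf_{n\ge1}\frac{\varepsilon_n}{n}\Big\}. \tag{1}$$

Here $\varepsilon_n$ is the lowest energy of a cluster of $n$ non-singlet dimers, measured from the monomer-dimer state. Equation (1) classifies the superstable points completely. Its main new ingredient is a temperature-independent lower bound on the transverse correlation length, which requires no knowledge of the ground state.

Section II sets up the recursion relation and collects the ground-state properties that we need. Section III defines the Lyapunov exponent, proves Eq. (1), and derives the superstable regions and the plateau. Section IV contains the conclusions.

## II. Recursion relation for the XXZ diamond chain

Consider an open chain of nodal spins $\boldsymbol\mu_0,\dots,\boldsymbol\mu_N$ of size $s\ge\frac12$. Between $\boldsymbol\mu_{i-1}$ and $\boldsymbol\mu_i$ lies a dimer of two spins of size $S\ge\frac12$, with total spin $\mathbf L_i=\mathbf S_{a,i}+\mathbf S_{b,i}$. The Hamiltonian is

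$$\mathcal H_N=\sum_{i=1}^N H_i+h\sum_{i=0}^N(s-\mu_i^z), \tag{2}$$

$$\begin{aligned}H_i={}&\frac J2\big[(L_i^x)^2+(L_i^y)^2+\Delta (L_i^z)^2\big]-hL_i^z+J_1L_i^z(\mu_{i-1}^z+\mu_i^z)\\&+J_\perp\big[L_i^x(\mu_{i-1}^x+\mu_i^x)+L_i^y(\mu_{i-1}^y+\mu_i^y)\big].\end{aligned}$$

We take $h\ge0$ and $\beta=1/T$. Up to a constant, the first term of $H_i$ is the XXZ exchange of the dimer when $S=\frac12$, and its isotropic exchange when $\Delta=1$. Thus $S=s=\frac12$, $J_\perp=0$ is the model of Ref. [8], while $\Delta=1$, $J_\perp=J_1$ is the Heisenberg diamond chain. We write

$$D=\tfrac12J(1+\Delta),\qquad q=(2S+1)^2(2s+1).$$

**The recursion.** Let $P_i$ project onto the singlet of dimer $i$, and let $Q_i=1-P_i$. These projectors commute with $\mathcal H_N$. Since $H_iP_i=0$, a singlet cuts the chain into independent parts [2,3].

The *$n$-cluster* is $\mathcal H_n$ restricted to the range of $Q_1\cdots Q_n$. Denote its partition function by $a_n$, its lowest energy by $\varepsilon_n$, and the degeneracy of that level by $g_n$. The $0$-cluster is one nodal spin, so $\varepsilon_0=0$ and $a_0\ge1$.

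Let $Z_N=\mathrm{Tr}\,e^{-\beta\mathcal H_N}$ and $Z_{-1}=1$. Summing over the position of the first singlet gives the recursion of Ref. [3],

$$Z_N=\sum_{n=0}^N a_nZ_{N-1-n}.$$

Equivalently,

$$\sum_{d\ge0}Z_{d-1}z^d=\frac1{1-a(z)},\qquad a(z)=\sum_{n\ge0}a_nz^{n+1}. \tag{3}$$

We use this relation without truncation. Counting states gives

$$e^{-\beta\varepsilon_n}\le a_n\le q^{n+1}e^{-\beta\varepsilon_n}. \tag{4}$$

An $(n+m+1)$-cluster consists of an $n$-cluster and an $m$-cluster joined by one term $H_i$. Hence

$$|\varepsilon_{n+m+1}-\varepsilon_n-\varepsilon_m|\le\|H_1\|,\qquad a_{n+m+1}\le q\,e^{\beta\|H_1\|}a_na_m .$$

By Fekete's lemma, $e_\infty=\lim\varepsilon_n/n$ exists and is finite. The same lemma and Eq. (4) show that the radius of convergence $R$ of $a(z)$ satisfies

$$q^{-1}e^{\beta e_\infty}\le R\le e^{\beta e_\infty},\qquad a_nR^{n+1}\ge q^{-1}e^{-\beta\|H_1\|}. \tag{5}$$

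In particular $a(z)\to\infty$ as $z\uparrow R$. So $1-a$ has a unique positive zero $z_0<R$, and this zero is simple. It is the only zero with $|z|\le z_0$, because $a_0>0$ forces $\mathrm{Re}\,a(z)<1$ at all other points of that disc.

Let $r$ be the smallest modulus of another zero of $1-a$ in $|z|<R$, and put $r=R$ if there is none. Then $r>z_0$.

**Ground states.** Define

$$\kappa_0=\inf_{n\ge1}\frac{\varepsilon_n}{n}\le e_\infty,\qquad \kappa=\max\{\kappa_0,0\}. \tag{6}$$

Equivalently, $\kappa_0$ is the largest number for which $\mathcal H_N\ge\kappa_0\sum_iQ_i$ for all $N$.

If $\kappa_0>0$, the ground states are the monomer-dimer states: all dimers are singlets, and the nodal spins are polarized when $h>0$. If $\kappa_0<0$, these are not ground states of long chains. As an infimum of affine functions with bounded slopes, $\kappa_0$ is concave and continuous in $h$.

At $h=0$ the $n$-cluster is a sum of $n$ terms $H_i$, each at least $\varepsilon_1$. Therefore

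$$\kappa_0=\varepsilon_1\qquad(h=0). \tag{7}$$

For $S=s=\frac12$ and $h=0$, the levels of the $1$-cluster are $J$, $D$, $D\pm J_1$ and the eigenvalues of

$$\begin{pmatrix}D&J_\perp\\J_\perp&J\end{pmatrix},\qquad\begin{pmatrix}D-J_1&\sqrt2J_\perp\\ \sqrt2J_\perp&J\end{pmatrix}.$$

For $J_1\ge0$ and $J_\perp\ne0$ the lowest level is nondegenerate and comes from the last matrix:

$$\varepsilon_1=\tfrac12(D+J-J_1)-\sqrt{\tfrac14(D-J-J_1)^2+2J_\perp^2}. \tag{8}$$

In this eigenstate each nodal spin is maximally mixed. Two adjacent plaquettes cannot both be in it, since the overlap of two subsystems in pure states is itself in a pure state. Hence $\varepsilon_2>2\varepsilon_1$. Grouping the plaquettes in pairs gives

$$\varepsilon_n>n\varepsilon_1\quad(n\ge2),\qquad e_\infty>\varepsilon_1 . \tag{9}$$

Next take the Heisenberg chain, $\Delta=1$ and $J_\perp=J_1>0$, with arbitrary $S$ and $s$. At $h=0$, a plaquette with dimer spin $\ell\ge1$ has energy at least

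$$\ell\big[\tfrac12J(\ell+1)-(2s+1)J_1\big],$$

and this value is attained for $\ell=1$. So $\kappa_0(0)>0$ exactly when $J>(2s+1)J_1$, and then $\kappa_0(0)=J-(2s+1)J_1$.

Assume $J>(2s+1)J_1$ and put $h_s=J+2sJ_1$. Apart from nonnegative end terms, the $n$-cluster is a sum of $2n$ bond operators

$$G=\tfrac J4\mathbf L^2+J_1\mathbf L\cdot\boldsymbol\mu+\tfrac h2(s-L^z-\mu^z).$$

On a multiplet with dimer spin $\ell$ and bond spin $s+k$, where $k\le\ell$ is an integer, we find at $h=h_s$

$$2G\ge(J-2J_1)\big[\tfrac12\ell(\ell+1)-k\big]+J_1k(k-1)\ge0 .$$

The polarized state with $\ell=1$ has energy $n(h_s-h)$. Thus $\kappa_0(h_s)=0$, and by concavity

$$\kappa_0(h)>0\iff h<J+2sJ_1 . \tag{10}$$

These thresholds agree with the known boundaries of the monomer-dimer phase [2–4].

## III. Lyapunov exponent and superstable points

**Definition.** The Lyapunov exponent describes the response at one end of the chain to a change of boundary condition at the other. Let $B$ be a Hermitian operator on the last plaquette, which consists of $\boldsymbol\mu_{N-1}$, dimer $N$ and $\boldsymbol\mu_N$. Let $\Phi_N(B)$ be the reduced state on the first plaquette of the density matrix proportional to $e^{-\beta\mathcal H_N+B}$. The maximal Lyapunov exponent is the growth rate of the Jacobian of this $N$-step map:

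$$\lambda=\limsup_{N\to\infty}\frac1N\ln\|\Phi_N'(0)\|. \tag{11}$$

Following Ref. [8], we call a set of parameters *superstable* if $\lambda\to-\infty$ as $T\to0$.

For an operator $A$ on the first plaquette, put

$$Z_N(A,B)=\int_0^1\mathrm{Tr}\big(Ae^{-u\beta\mathcal H_N}Be^{-(1-u)\beta\mathcal H_N}\big)\,du .$$

The matrix elements of the Jacobian are the truncated correlations

$$(A;B)_N=\frac{Z_N(A,B)Z_N-Z_N(A,1)Z_N(1,B)}{Z_N^2}. \tag{12}$$

By linearity, non-Hermitian $A$ and $B$ may also be used. Thus $-1/\lambda$ is the longest end-to-end correlation length.

**The Ising-Heisenberg limit.** We first check that Eq. (11) reproduces the exponent of Ref. [8]. Let $S=s=\frac12$, $J_\perp=0$ and $J_1\neq0$. Up to a constant factor, the transfer matrix of the nodal spins is

$$W_{\mu\mu'}=e^{\beta h(\mu+\mu')/2}\Big[1+e^{-\beta J}+2e^{-\beta D}\cosh\beta\big(h-J_1(\mu+\mu')\big)\Big].$$

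Its determinant is

$$\det W=8e^{-\beta D}\sinh^2\tfrac{\beta J_1}2\Big[(1+e^{-\beta J})\cosh\beta h+2e^{-\beta D}\cosh^2\tfrac{\beta J_1}2\Big]>0, \tag{13}$$

so its eigenvalues satisfy $\Lambda_+>\Lambda_->0$.

Fixing the interior nodal spins writes $Z_N(A,B)$ as a matrix element of $W^{N-4}$ between a vector depending on $A$ and one depending on $B$. Hence $(A;B)_N=O\big((\Lambda_-/\Lambda_+)^N\big)$. This order is attained by $(\mu_0^z;\mu_N^z)_N$, which is proportional to $(\det W)^N/Z_N^2$. Therefore $\lambda=\ln(\Lambda_-/\Lambda_+)$.

The mapping of Ref. [8] is the projective action of a $3\times3$ matrix. That matrix factors through the two states of one Ising spin, and the product of its two factors in reverse order is similar to a multiple of $W$. Its eigenvalues are therefore proportional to $\Lambda_+,\Lambda_-,0$. The maximal exponent of the mapping equals our $\lambda$. The other exponent is $-\infty$ for all parameters, which corrects the finite values plotted there.

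Let $J,J_1>0$. From Eq. (13) and $\frac12\mathrm{Tr}\,W\le\Lambda_+\le\mathrm{Tr}\,W$ we obtain $\lambda=-\kappa_{\rm IH}/T+O(1)$, where

$$\kappa_{\rm IH}=\begin{cases}D-J_1+2(h-D-J_1)_+,&D>J_1,\\[2pt] \min\{h,\,J_1-D\}+2(h-2J_1)_+,&D\le J_1,\end{cases} \tag{14}$$

and $x_+=\max\{x,0\}$. This formula contains the plateau and the superstable point of Ref. [8].

From now on $J_\perp\ne0$, and $S,s$ are arbitrary unless stated otherwise.

**The exponent and the zeros of $1-a(z)$.** For $N\ge3$, insert $P_i+Q_i=1$ in $Z_N(A,B)$ for $i=2,\dots,N-1$. These projectors commute with $A$, $B$ and $\mathcal H_N$.

By Hölder's inequality for traces, the term without singlets is bounded by

$$\|A\|\|B\|\,(a_N+2a_0a_{N-1}+a_0^2a_{N-2}).$$

Group the other terms by their first and last singlets. Each group factorizes as $\alpha_m(A)\,Z_{d-1}\,\tilde\alpha_{m'}(B)$, with $m,m'\ge1$, $d\ge0$ and $m+m'+d+1=N$. Here

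$$\alpha_m(A)=\mathrm{Tr}\big(AQ_2\cdots Q_me^{-\beta\mathcal H_m}\big),\qquad|\alpha_m(A)|\le\|A\|(a_m+a_0a_{m-1}),$$

and $\tilde\alpha$ is its mirror image. By Eq. (3),

$$\sum_{N\ge3}Z_N(A,B)z^N=t_{AB}(z)+\frac{z\,\alpha_A(z)\,\tilde\alpha_B(z)}{1-a(z)},$$

where $t_{AB}$, $\alpha_A=\sum_m\alpha_m(A)z^m$ and $\tilde\alpha_B$ are analytic in $|z|<R$. For every $\rho\in(z_0,r)$, Cauchy's formula gives

$$Z_N(A,B)=\frac{\alpha_A(z_0)\tilde\alpha_B(z_0)}{a'(z_0)}\,z_0^{-N}+O(\rho^{-N}).$$

The leading terms cancel in Eq. (12), so $\lambda\le\ln(z_0/r)$.

For the converse, put $x_N=Z_N/Z_{N-1}$, which tends to $1/z_0$. We have

$$(P_1;P_N)_N=a_0^2\,\frac{Z_{N-2}Z_N-Z_{N-1}^2}{Z_N^2}=a_0^2\,\frac{x_N-x_{N-1}}{x_N^2x_{N-1}} .$$

If $e^\lambda<\theta<1$, then $x_N-x_{N-1}=O(\theta^N)$. It follows that $z_0x_N=1+O(\theta^N)$ and $z_0^NZ_N=\mathrm{const}+O(\theta^N)$. So the series (3) continues to $|z|<z_0/\theta$ with no pole other than $z_0$. If $r<R$, it has a pole of modulus $r$, and hence $\theta\ge z_0/r$. We have proved that at every $T>0$

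$$\lambda\le\ln\frac{z_0}{r}<0,\qquad\text{and}\qquad\lambda=\ln\frac{z_0}{r}\quad\text{if } r<R. \tag{15}$$

**A lower bound from transverse correlations.** Equation (15) gives no lower bound when $r=R$. We obtain one by inserting an open world line, or worm, that runs from one end of the chain to the other. The local move is the one used in the worm algorithm [12]. What is needed here is an estimate of its total weight that is uniform in temperature.

Fix the total spin $\ell_i\ge1$ of every dimer. We then have a chain of $\nu=2N+1$ nonzero spins $\mathbf F_x$, $x=0,\dots,2N$, with $\mathbf F_{2i}=\boldsymbol\mu_i$ and $\mathbf F_{2i-1}=\mathbf L_i$. Rotating the dimers by $\pi$ about the $z$ axis if necessary, its Hamiltonian is

$$K=K_0-\sum_{b=1}^{2N}V_b,\qquad V_b=v\,(F^+_{b-1}F^-_b+F^-_{b-1}F^+_b),\qquad v=\tfrac12|J_\perp| .$$

The operator $K_0$ is diagonal in the eigenvalues $m_x$ of $F_x^z$. Every nonzero matrix element of $F_x^\pm$ is at least $1$.

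Choose $M$, independent of $N$, $T$ and the $\ell_i$, that bounds both $\|V_b\|$ and the change of $K_0$ when one $m_x$ changes by one unit. Put

$$\delta=\min\Big\{\frac\beta4,\frac1{8M}\Big\},\qquad c=10^{-6}\,v\,\delta .$$

We will show that

$$I:=\int_0^\beta\mathrm{Tr}\big(F_0^+e^{-\tau K}F_{2N}^-e^{-(\beta-\tau)K}\big)\,d\tau\ \ge\ v^{-1}c^{\nu}\,\mathrm{Tr}\,e^{-\beta K}. \tag{16}$$

*Step 1: paths.* The Dyson expansion writes $\mathrm{Tr}\,e^{-\beta K}$ as the total weight of piecewise constant paths $\omega=(m_x(t))$ on the time circle $\mathbb R/\beta\mathbb Z$. Each jump is a *hop* on a bond $b$, which raises one of its spins and lowers the other. The weight is $\exp(-\int K_0\,dt)$ times the matrix elements of $V_b$ at the hops, and the hop times are integrated with Lebesgue measure.

All weights are nonnegative, so normalizing them defines a probability $\mathbb P$. The quantity $I$ is the total weight of paths with two additional jumps: $m_0$ rises at time $0$, and $m_{2N}$ falls at some other time.

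For distinct bonds $b_1,\dots,b_p$ and time intervals $I_1,\dots,I_p$,

$$\mathbb P(\text{each } b_i \text{ has a hop in } I_i)\le\prod_{i=1}^pM|I_i|. \tag{17}$$

Indeed, the left side is at most the expected product of the numbers of hops. That expectation is the integral over $I_1\times\dots\times I_p$ of the time-ordered thermal average of $V_{b_1},\dots,V_{b_p}$. Hölder's inequality for traces bounds this average by $\prod_i\|V_{b_i}\|$.

*Step 2: the worm.* Take a path $\omega$ and numbers $\theta_0,\dots,\theta_{2N}\in(\frac12,1)$. Set $t_0=0$, and for $x=0,\dots,2N$ in turn do the following.

1. Let $k_x\ge0$ be the least integer such that no hop of $\omega$ touches site $x$ within time $2^{-k_x}\delta$ of $t_x$. Put $u_x=2^{-k_x}\delta\,\theta_x$.
2. Put $\eta_x=-1$ if $m_x(t_x)$ has its maximal value in $\omega$, and $\eta_x=+1$ otherwise.
3. Put $t_{x+1}=t_x+\eta_xu_x$, and add $\eta_x$ to $m_x$ on the short arc between $t_x$ and $t_{x+1}$.

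For fixed $\theta$ the possible times $t_x$ form a countable set, so every $k_x$ is almost surely finite.

For either sign $\eta_x$, the new $m_x$ rises at $t_x$ and falls at $t_{x+1}$. For $x<2N$, the fall of $m_x$ and the rise of $m_{x+1}$ at $t_{x+1}$ form a new hop. The resulting path $\omega'$ therefore contributes to $I$. The old hops keep their matrix elements, because none of them touches a site on the arc where that site is changed. So the weight of $\omega'$ is at least $v^{\nu-1}e^{-M\delta\nu}$ times the weight of $\omega$.

*Step 3: multiplicity.* Given $\omega'$ and the signs $\eta$, we recover $t_{x+1}$ as the first jump of $m_x$ after leaving $t_x$ in the direction $\eta_x$. This determines $\omega$ and $u$, and hence $k$ and $\theta$. So the construction is at most $2^\nu$-to-one.

For fixed signs, the change of variables from $u$ to the new jump times preserves Lebesgue measure, and $du_x=2^{-k_x}\delta\,d\theta_x$. With $|k|=\sum_xk_x$ we obtain

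$$\frac{I}{\mathrm{Tr}\,e^{-\beta K}}\ \ge\ v^{-1}\Big(\frac{v\delta e^{-M\delta}}2\Big)^{\nu}\int_{(1/2,1)^\nu}\mathbb E\big[2^{-|k|}\big]\,d\theta . \tag{18}$$

*Step 4: the size of $|k|$.* Fix $\theta$. A prescribed sequence $(\eta,k)$ determines all the times $t_x$. If this sequence occurs and $k_x\ge1$, then one of the at most two bonds at $x$ has a hop in a prescribed interval of length $2^{2-k_x}\delta$.

Sites of equal parity share no bond. By Eq. (17) and $8M\delta\le1$, the probability of the sequence is therefore at most $\prod_{x\ \rm even}2^{-k_x}$, and also at most $\prod_{x\ \rm odd}2^{-k_x}$. Hence it is at most $2^{-|k|/2}$. Summing over all sequences gives

$$\mathbb E\big[2^{|k|/4}\big]\le\Big(\frac2{1-2^{-1/4}}\Big)^\nu<13^\nu .$$

Jensen's inequality then yields $\mathbb E[2^{-|k|}]\ge13^{-4\nu}$. Insert this in Eq. (18). Since $e^{-M\delta}>\frac12$ and $8\cdot13^4<10^6$, Eq. (16) follows.

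Now take $A=\mu_0^+$ and $B=\mu_N^-$. Their averages vanish by conservation of the total $z$ spin. A sector containing a singlet contributes nothing to $Z_N(A,B)$, because the $z$ spin on each side of the singlet is conserved separately. Summing Eq. (16) over the remaining sectors gives

$$(\mu_0^+;\mu_N^-)_N\ge\frac{c^{2N+1}}{\beta v}\,\frac{a_N}{Z_N}.$$

Together with Eq. (5) and $Z_N\sim\mathrm{const}\cdot z_0^{-N}$, this proves

$$\lambda\ \ge\ \ln\frac{z_0}R+2\ln c\ \ge\ \ln z_0-\beta e_\infty+2\ln c. \tag{19}$$

In particular $\lambda$ is finite at every $T>0$. The constant $c$ is independent of $T$ for $T\le2M$.

**Low temperatures.** We now prove Eq. (1).

Suppose first that $\kappa_0>0$, and put $\rho=e^{\beta\kappa}/(3q^2)$. By Eq. (4), $\rho<R$ and

$$\sum_{n\ge1}a_n|z|^n\le\tfrac12\qquad\text{for }|z|\le\rho .$$

At low temperature $\rho>2$, and on the circle $|z|=\rho$ we have

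$$\Big|1-z\sum_{n\ge1}a_nz^n\Big|\le1+\frac\rho2<|a_0z| .$$

By Rouché's theorem, $1-a$ has exactly one zero in $|z|<\rho$. This zero is $z_0$, and $z_0\le1$ because $a(1)\ge1$. Hence $r\ge\rho$, and Eq. (15) gives

$$\lambda\le-\beta\kappa+\ln(3q^2).$$

Moreover $1/z_0=a_0+\sum_{n\ge1}a_nz_0^n\to g_0$ as $T\to0$. There are two cases for the lower bound.

(a) If $\kappa=e_\infty$, Eq. (19) gives $\lambda\ge-\beta\kappa-O(1)$.

(b) If $\kappa<e_\infty$, the set $\mathcal N=\{n\ge1:\varepsilon_n=n\kappa\}$ is finite and nonempty. For the other $n\geq1$, the ratios $\varepsilon_n/n$ exceed $\kappa$ by a fixed positive amount. Put $z=e^{\beta\kappa}\zeta$. By Eqs. (4) and (5), $Re^{-\beta\kappa}\to\infty$ and

$$\frac{a(z)-1}{z}\ \longrightarrow\ p(\zeta)=g_0+\sum_{n\in\mathcal N}g_n\zeta^n$$

locally uniformly for $\zeta\ne0$. Let $\zeta_1$ be a root of $p$ of least modulus. Hurwitz's theorem and the bound $r\ge\rho$ give $re^{-\beta\kappa}\to|\zeta_1|$. Thus $r<R$ at low temperature, and Eq. (15) yields

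$$\lambda=-\frac\kappa T-\ln\big(g_0|\zeta_1|\big)+o(1). \tag{20}$$

Suppose next that $\kappa_0\le0$. Since $\lambda<0$, we only need a lower bound independent of $T$. Let

$$e_*=\inf_{n\ge0}\frac{\varepsilon_n}{n+1}\le\min\{0,e_\infty\}.$$

Equation (4) gives $a(z)\le1$ at $z=e^{\beta e_*}/(2q)$, so $z_0\ge e^{\beta e_*}/(2q)$. There are again two cases.

(c) If $e_*=e_\infty$, Eq. (19) gives $\lambda\ge2\ln c-\ln(2q)$.

(d) If $e_*<e_\infty$, the set $\mathcal N'=\{n\ge0:\varepsilon_n=(n+1)e_*\}$ is finite and nonempty. It contains some $n\ge1$. This is clear if $e_*<0$. If $e_*=0$, then $\kappa_0=0<e_\infty$, so the infimum in Eq. (6) is attained.

Put $z=e^{\beta e_*}\zeta$. As in case (b), $Re^{-\beta e_*}\to\infty$ and

$$a(z)\longrightarrow\sum_{n\in\mathcal N'}g_n\zeta^{n+1}$$

locally uniformly. This polynomial has degree at least two. It takes the value $1$ at a simple positive root $\zeta_0$, and therefore also at some $\zeta_1\ne\zeta_0$. Hurwitz's theorem and Eq. (15) give $\liminf_{T\to0}\lambda\ge\ln(\zeta_0/|\zeta_1|)>-\infty$.

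This completes the proof of Eq. (1). **For $J_\perp\ne0$ the chain is superstable if and only if $\kappa_0>0$.** In all other cases, including the boundary of the monomer-dimer phase, $\lambda$ stays bounded as $T\to0$.

**The superstable region.** Let $S=s=\frac12$, $J_1\ge0$ and $h=0$. By Eqs. (7) and (8), the chain is superstable exactly when

$$J>0\quad\text{and}\quad J(D-J_1)>2J_\perp^2 . \tag{21}$$

For the parameters $J=1.5$, $J_1=1$ of Ref. [8], this reads $\Delta>\frac13+\frac{16}9J_\perp^2$.

In the region (21), Eq. (9) puts us in case (b), with $p(\zeta)=2+\zeta$ and $g_0=2$. Therefore

$$\lambda=-\frac{\varepsilon_1}T-\ln4+o(1), \tag{22}$$

with $\varepsilon_1$ given by Eq. (8). At the Heisenberg point $\varepsilon_1=J-2J_1$. There Eq. (22) agrees with the ratio of the two roots of the truncated recursion in Ref. [3]. Our proof shows that neither longer clusters nor other observables decay more slowly.

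For the antiferromagnetic Heisenberg chain with arbitrary $S$ and $s$, the zero-field point is superstable exactly when $J>(2s+1)J_1$, and then

$$\lambda=-\frac{J-(2s+1)J_1}{T}+O(1).$$

For these couplings, Eq. (10) shows that superstability persists exactly for $h<J+2sJ_1$.

The limit $J_\perp\to0$ is singular. Take $S=s=\frac12$ and $J,J_1>0$. As trial states use $L_i^z=1$ with all nodal spins down, or all up. The transverse terms have zero average in these states, so

$$\kappa_0\le\min\{D-J_1,\ D+J_1-h\}.$$

Hence for $J_\perp\ne0$ there is no superstability if $D\le J_1$ or $h\ge D+J_1$. At $J_\perp=0$, by contrast, Eq. (14) gives superstability for every $h>0$ when $D\ne J_1$. An arbitrarily weak transverse coupling thus removes the superstability of the phases called FRI1 and PRM in Ref. [8].

**The plateau.** By Eq. (1), the low-temperature profile of $-T\lambda$ is the function $\kappa(h)$. It is continuous and vanishes at the boundary of the monomer-dimer phase. So a plateau of positive height can never reach the upper end of the monomer-dimer magnetization plateau, as it does in Eq. (14). We now show that a shorter plateau exists.

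Let $S=s=\frac12$, $J_1>0$ and $J_1<D<J_1+J$. This includes the example $J=1.5$, $J_1=\Delta=1$ of Ref. [8]. The $n$-cluster is

$$\sum_{b=1}^{2n}(U_b-V_b)+\tfrac h2(\tfrac12-\mu_0^z)+\tfrac h2(\tfrac12-\mu_n^z),$$

where $\|V_b\|=j:=|J_\perp|/\sqrt2$. The bond operator $U_b$ is diagonal, with the following values.

| $(L^z,\mu^z)$ | $(1,\downarrow)$ | $(1,\uparrow)$ | $(0,\uparrow)$ | $(0,\downarrow)$ | $(-1,\uparrow)$ | $(-1,\downarrow)$ |
|---|---|---|---|---|---|---|
| $2U_b$ | $D-J_1$ | $D+J_1-h$ | $J$ | $J+h$ | $D-J_1+h$ | $D+J_1+2h$ |

Bounding each bond separately from below, and using the trial states above, we get

$$0\le\min\{D-J_1,\ D+J_1-h\}-\kappa_0(h)\le\sqrt2\,|J_\perp| . \tag{23}$$

Fix a compact interval $\mathcal I\subset(0,2J_1)$. We claim that for sufficiently small $J_\perp\ne0$ the rate $\kappa(h)$ is exactly constant on $\mathcal I$.

Call $L^z=1$, $\mu^z=-\frac12$ the reference state, and put $f_b=U_b-\frac12(D-J_1)$. Then $f_b$ vanishes on the reference state of its bond. On the other five states $\gamma\le f_b\le\Gamma\gamma$, with constants $\gamma>0$ and $\Gamma\ge1$ that can be chosen uniformly on $\mathcal I$. We also take $\gamma\le h/2$.

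*The bulk energy $e_\infty$ is constant on $\mathcal I$.* We use the following case of Yarotsky's Theorem 1 in Ref. [13]. Let $\sum_x(\mathsf h_x+\phi_x)$ be a translation-invariant Hamiltonian on a ring, with both terms acting on cells $x$ and $x+1$. Suppose that $\mathsf h_x$ is diagonal in a product basis, annihilates a fixed uniform product basis vector, and is at least $1$ on its orthogonal complement. If $\|\phi_x\|$ is smaller than an absolute constant, then the ground state is nondegenerate for every ring length.

Close the cluster into a ring of $N$ cells $(\mathbf L_x,\boldsymbol\mu_x)$. For $\mathsf h_x$ take the three terms $f_b$ inside cells $x$ and $x+1$, with weights $\frac12,1,\frac12$. For $\phi_x$ take two consecutive terms $-V_b$. After multiplication by $2/\gamma$, the theorem applies for all $h\in\mathcal I$ and all small $|J_\perp|$.

By continuity in $J_\perp$, the ground state keeps the total $z$ spin $N/2$ of the reference state. The ring Hamiltonian depends on $h$ only through $h(N/2-S^z_{\rm tot})$. Its ground-state energy is therefore independent of $h\in\mathcal I$. The ring and the open cluster differ by bounded terms, so the same holds for $e_\infty$.

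*No finite cluster has lower energy per dimer.* At the left end, $f_1+\frac h2(\frac12-\mu_0^z)\ge\gamma$, and similarly at the right end. Hence

$$\varepsilon_n\ge n(D-J_1)+2\gamma-2j+E_n, \tag{24}$$

where $E_n$ is the lowest energy of $\sum_{b=2}^{2n-1}(f_b-V_b)$ on the sites $1,\dots,2n-1$. Let $\psi$ be a corresponding ground state. For $n=1$ take the reference state.

For $n\ge2$, put $y_b=\langle f_b\rangle_\psi$ and $Y_p=y_2+\dots+y_p$. Replace the state of the sites $1,\dots,p-1$ by the reference state, keeping the reduced state of the rest. The bonds $b<p$ then have zero energy. Bond $p$ has energy at most $\Gamma y_p$, because site $p$ is outside the reference state with probability at most $y_p/\gamma$. The total energy cannot decrease, so

$$Y_p\le(p-1)j+\Gamma y_p\qquad(2\le p\le 2n-1).$$

Replacing all sites gives $Y_{2n-1}\le(2n-2)j$. The displayed inequality implies

$$Y_{p-1}\le(1-\Gamma^{-1})Y_p+(p-1)j/\Gamma .$$

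Downward induction now yields $Y_p\le j(p-1+\Gamma)$, and in particular $y_2\le j(1+\Gamma)$. So the first site of $\psi$ is outside the reference state with probability at most $j(1+\Gamma)/\gamma$. The same argument applies to the last site.

Join copies of $\psi$ through nodal spins pointing down. Each junction bond costs at most $\Gamma(1+\Gamma)j$, so this trial state gives

$$ne_\infty\le n(D-J_1)+E_n+2\Gamma(1+\Gamma)j .$$

Comparison with Eq. (24) shows that $\varepsilon_n\ge ne_\infty$ for all $n$ once $j(1+\Gamma+\Gamma^2)\le\gamma$. Thus $\kappa_0=e_\infty$ on $\mathcal I$. This value is constant, and it is positive for small $J_\perp$ by Eq. (23). The claim follows.

For weak transverse coupling the Lyapunov plateau therefore covers any prescribed compact part of $0<h<2J_1$. Beyond $h=2J_1$, the rate follows the falling line $D+J_1-h$ to within $\sqrt2|J_\perp|$. The ground-state magnetization of the infinite chain, however, remains exactly one third of saturation at least up to $h=D+J_1-\sqrt2|J_\perp|$.

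## IV. Conclusion

We have determined the low-temperature Lyapunov exponent of the symmetric XXZ diamond chain with quantum nodal spins, for arbitrary spin sizes, couplings and field. It equals $-\kappa/T$ up to a bounded term, where $\kappa$ is the least energy per non-singlet dimer if that energy is positive, and zero otherwise.

The superstable point found in Ref. [8] belongs to a whole superstable region, the interior of the monomer-dimer phase, which extends to the isotropic Heisenberg chain. For $J_\perp\neq0$ there are no other superstable points. The superstability of the remaining Ising-Heisenberg phases, and the coincidence of the Lyapunov plateau with the monomer-dimer magnetization plateau, both depend on the nodal spins being classical.

Two refinements remain open. The bounded term in Eq. (1) has been evaluated only in the situation of Eq. (20). The exact flatness of the Lyapunov plateau has been proved only for spin ½ and weak transverse coupling, not at the Heisenberg point.
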